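\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bin}{\operatorname{Binomial}}
\newcommand{\good}{\operatorname{GOOD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The word closest to a random word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

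\begin{abstract}
Let $\gamma_k^* n+o(n)$ be the largest expected length of a longest common subsequence that a fixed word of length $n$ can have with a uniform random word of length $n$ on $k$ letters. We prove that $\gamma_k^*\le 2/\sqrt k-1/k$ for every $k$, and that an explicit periodic word attains this bound up to $O(k^{-5/4}\log^5k)$. For all large $k$, this periodic word is strictly closer to a random word than a second random word is. Bukh and Cox had observed this phenomenon numerically. For two letters we obtain $\gamma_2^*\le 7/8$. The proofs rest on an identity, valid for every word, that writes the Legendre dual of the time-constant as a solvable term minus the expected number of repeated letters in a random set of geometric size.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{longest common subsequence} (LCS) problem is a last-passage percolation model whose weights are generated by two words. For a word $x=x_1x_2\cdots$ in the alphabet $[k]=\{1,\dots,k\}$, write $x(a,b]=x_{a+1}\cdots x_b$. An \textbf{alignment} of finite words $u$ and $v$ is a sequence of pairs $(i,j)$ with $u_i=v_j$ that increases strictly in both coordinates. The largest length of an alignment is denoted by $L(u,v)$.

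Let $X$ and $Y$ be independent infinite words with i.i.d.\ uniform letters. By superadditivity, the limits
\[
\gamma_k=\lim_{n\to\infty}\frac{\E L(X(0,n],Y(0,n])}{n},
\qquad
\gamma_k^*=\lim_{n\to\infty}\max_{w\in[k]^n}\frac{\E L(w,Y(0,n])}{n}
\]
exist, and clearly $\gamma_k\le\gamma_k^*$. The first is the \textbf{Chv\'atal--Sankoff constant} \cite{CS}. The second measures how well a random word can be approximated, under insertions and deletions, by a word chosen in advance. It is the baseline for approximate trace reconstruction \cite{CDLSS}.

If $W$ is a finite word and $W^\infty=WW\cdots$, the \textbf{time-constant} of $W$ is
\[
g_W(s)=\lim_{n\to\infty}\frac{\E L(W^\infty(0,\lfloor sn\rfloor],Y(0,n])}{n},\qquad s\ge0 .
\]
Put $\gamma_W=g_W(1)$. Superadditivity also gives $\gamma_k^*=\sup_W\gamma_W$.

Kiwi, Loebl and Matou\v sek \cite{KLM} proved that $\sqrt k\,\gamma_k\to2$. Much less is known about $\gamma_k^*$. A union bound gives $\gamma_k^*\le e/\sqrt k$, and we know of no published improvement of the constant $e$. Chen, De, Lee, Servedio and Sinha \cite{CDLSS} showed that $\gamma_2^*\le0.88999$. Bukh and Cox \cite{BC} described $g_W$ through a particle system and solved the cyclic word $W=12\cdots k$, for which
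\[
\gamma_W=\min_{t\in\Z_{>0}}\frac{k+t^2}{k(t+1)}=\frac2{\sqrt k}-\frac2k+O(k^{-3/2}).
\]
Their experiments also produced binary periodic words with $\gamma_W\approx0.82$, above the simulated value $\gamma_2\approx0.8122$. This suggests that a random word is not the best guess for a random word, that is,
\begin{equation}\label{eq:strict}
\gamma_k^*>\gamma_k .
\end{equation}
Lueker's bound $\gamma_2\le0.826280$ \cite{Lueker} is too weak to confirm this. To our knowledge, \eqref{eq:strict} has not been established in the literature for any $k$.

The problem becomes solvable if the indicators $\mathbf 1\{X_i=Y_j\}$ are replaced by independent Bernoulli variables \cite{Sep97}. In the stationary version of that model, the \textbf{Busemann increments} along a horizontal line are i.i.d.\ Bernoulli \cite{BEGG,CG}.

Our starting point is the work of Alevy and Krishnan \cite{AK} on last-passage percolation with general i.i.d.\ weights. Building on an identity of Sepp\"al\"ainen, they show that the Legendre dual of the time-constant differs from its solvable counterpart by a single local statistic, the covariance of two adjacent Busemann increments. The sign of that statistic then decides which time-constant is larger. We carry this idea over to words. Since the Busemann function of a general word is not available, we pair the LCS profile with the Busemann function of the solvable model and apply one step of the dynamic programming recursion. The discrepancy is again a single statistic. This time it counts repeated letters, so it has a sign for every word, and it can be made small by design.

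The main theorem (Theorem \ref{thm:main}) determines the first two terms of $\gamma_k^*$, exhibits a periodic word that achieves them, and proves \eqref{eq:strict} for all sufficiently large $k$. The upper bound (Theorem \ref{thm:upper}) holds for every alphabet and every pair of lengths. We do not prove \eqref{eq:strict} for small alphabets.

\begin{question}
Does \eqref{eq:strict} hold for every $k\ge2$? Is the supremum of $\gamma_W$ ever attained?
\end{question}

\begin{question}
Is $2/\sqrt k-1/k-\gamma_k^*$ of order $k^{-5/4}$? Every word repeats letters at distances of order $k$, and this order is what Lemma \ref{lem:geometry}(b) would predict for their cost if it were sharp up to the logarithm.
\end{question}

\section{Main Results}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. We first describe the near-optimal word. It is built from the familiar design formed by the graphs of low-degree polynomials.

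\begin{define}[parabola word]\label{def:word}
Let $k\ge 72$ and choose a prime $p$ with $k/8\le p^2\le k/2$, which is possible by Bertrand's postulate. Identify $\{0,1\}\times\F_p^2$ with a subset of $[k]$. The \textbf{arc} with index $(a_2,a_1,\epsilon,a_0)\in\F_p\times\F_p\times\{0,1\}\times\F_p$ is the word of length $p$ whose letters are
\[
(\epsilon,\;z,\;a_2z^2+a_1z+a_0),\qquad z=0,1,\dots,p-1 .
\]
The word $W_k$, of length $2p^4$, is the concatenation of all arcs in lexicographic order of their indices.
\end{define}

\begin{theorem}\label{thm:main}
There is $k_0$ such that for all $k\ge k_0$,
\begin{equation}\label{eq:main}
\frac2{\sqrt k}-\frac1k-\frac{C\log^5k}{k^{5/4}}\;\le\;\gamma_{W_k}\;\le\;\gamma_k^*\;\le\;\frac2{\sqrt k}-\frac1k ,
\end{equation}
and
\begin{equation}\label{eq:gap}
\gamma_{W_k}-\gamma_k\;\ge\;\frac1k-\frac{C\log^9k}{k^{7/6}}\;>\;0 .
\end{equation}
\end{theorem}

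We deduce Theorem \ref{thm:main} from Lemma \ref{lem:identity}, Theorem \ref{thm:upper} and Propositions \ref{prop:parabola} and \ref{prop:random}. They involve the following objects.

\begin{define}[useful positions]\label{def:useful}
Fix an infinite word $x$ and $\rho\in(0,1)$. Let $b_1,b_2,\dots$ be i.i.d.\ Bernoulli$(\rho)$ variables, independent of $X$ and $Y$, and let $S_i=b_1+\dots+b_i$. For $i,j\ge0$ put
\[
Z_j(i)=L(x(0,i],Y(0,j])-S_i,\qquad M_j=\max_{i\ge0}Z_j(i),
\]
and let $\cA_j=\{i: Z_j(i)=M_j\}$. The set of \textbf{useful positions} is
\[
U_j=\{i\ge1:\ i-1\in\cA_j,\ b_i=0\}.
\]
For a finite set $V$ of positions, $\rep(V)=|V|-|\{x_i:i\in V\}|$ is its number of \textbf{repetitions}.
\end{define}

The ratio $\E M_m/m$ is a finite-volume version of the Legendre dual $\sup_s(g(s)-\rho s)$ of the time-constant. The next lemma is therefore the counterpart of the covariance identity in \cite{AK}.

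\begin{lemma}\label{lem:identity}
Let $x$ be any infinite word and $\rho\in(0,1)$. Conditionally on $Y$, the size $|U_j|$ is independent of $M_j$, and $\Prob(|U_j|\ge r\mid Y)=(1-\rho)^r$ for $r=0,1,\dots$. Moreover, for all $m\ge1$,
\begin{equation}\label{eq:identity}
\frac{\E M_m}{m}=\frac{1-\rho}{\rho k}-\frac1{km}\sum_{j=0}^{m-1}\E\rep(U_j).
\end{equation}
\end{lemma}

Since repetitions are nonnegative, the lemma leads to a bound that does not depend on the word.

\begin{theorem}\label{thm:upper}
Let $k\ge2$, $w\in[k]^n$, $m\ge1$ and $\rho\in(0,1)$. Put $\beta(\rho)=\frac1k\sum_{r=1}^k(1-\rho)^r$. Then $L(w,Y(0,m])-S_n$ is stochastically dominated by a $\Bin(m,\beta(\rho))$ variable. In particular,
\begin{equation}\label{eq:upper}
\gamma_k^*\le\inf_{0<\rho<1}\big(\rho+\beta(\rho)\big)\le\frac2{\sqrt k}-\frac1k .
\end{equation}
\end{theorem}

\begin{remark}
The choice $\rho=1/2$ gives $\gamma_2^*\le7/8$. The choices $\rho=0.33$, $0.3$ and $0.25$ give $\gamma_8^*\le0.5735$, $\gamma_{10}^*\le0.5268$ and $\gamma_{15}^*\le0.4474$. These are below the upper bounds $0.5754$, $0.5349$ and $0.4646$ that Dan\v c\'ik \cite{Dancik} obtained for two random words.
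\end{remark}

\begin{cor}\label{cor:tail}
For every $k\ge2$, $w\in[k]^n$, $m\ge1$ and $\lambda\ge2$,
\[
\Prob\Big(L(w,Y(0,m])\ge\lambda\sqrt{nm/k}\Big)\le\exp\Big(-I(\lambda)\sqrt{nm/k}\Big),
\]
where $I(\lambda)=2\lambda\operatorname{arccosh}(\lambda/2)-2\sqrt{\lambda^2-4}$.
\end{cor}

Here $I$ is the upper tail rate function for the longest increasing subsequence of a random permutation \cite{Sep98,DZ}. The corollary bounds the volume of every ball in the insertion/deletion metric, whatever its center.

The remaining two ingredients estimate the repetition term. From now on we use the notation
\[
\ell=\lceil\log k\rceil,\qquad m_0=k^{10},\qquad J_k=\Big[\frac1{2\sqrt k},\frac2{\sqrt k}\Big].
\]

\begin{prop}\label{prop:parabola}
Let $k$ be large, $x=W_k^\infty$, $\rho\in J_k$ and $0\le j\le m_0$. Then $\E\rep(U_j)\le C\ell^5k^{-1/4}$.
\end{prop}

\begin{prop}\label{prop:random}
Let $k$ be large, $x=X$, $\rho=1/\sqrt k$ and $k\le j\le m_0$. Then $\E\rep(U_j)\ge1-C\ell^9k^{-1/6}$, where the expectation is also over $X$.
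\end{prop}

\begin{remark}
The value $1$ in Proposition \ref{prop:random} is what one would get if $U_j$ were independent of $X$. This agrees with the prediction of Boutet de Monvel \cite{BdM} that the independent model approximates $\gamma_k$ well for large $k$.
\end{remark}

\section{Proofs}

\subsection{Repetitions and the Legendre dual: Proof of Lemma \ref{lem:identity}}

A \textbf{profile} is a bounded function $A\colon\Z_{\ge0}\to\Z$ with $A(0)=0$ and increments in $\{0,1\}$. Given a deterministic profile, put $Z(i)=A(i)-S_i$ and define $M$, $\cA$ and $U$ as in Definition \ref{def:useful}. If $b_i=0$ then $Z(i)\ge Z(i-1)$, so
\[
U\subseteq\cA .
\]
The following lemma is a form of the Burke property behind the stationary models of \cite{CGr,BEGG,CG}. What matters here is that it holds for every profile.

\begin{lemma}\label{lem:geometric}
For every profile, $|U|$ is independent of $M$ and $\Prob(|U|\ge r)=(1-\rho)^r$.
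\end{lemma}

\begin{proof}
Call this law geometric. For $i\ge0$ let
\[
Q_i=\max_{t\ge i}Z(t)-Z(i),\qquad N_i=\big|\{t>i:\ b_t=0,\ Z(t-1)=Z(i)+Q_i\}\big| .
\]
Then $(Q_0,N_0)=(M,|U|)$. We show by downward induction on $i$ that $N_i$ is geometric and independent of $Q_i$.

If $A$ is constant on $[i,\infty)$, then $Q_i=0$ and $N_i$ is the number of zeros before the first one in $b_{i+1},b_{i+2},\dots$. So the claim holds for large $i$.

Suppose it holds for some $i\ge1$, and let $h=A(i)-A(i-1)$. The pair $(Q_i,N_i)$ is independent of $b_i$, and the definitions give
\[
(Q_{i-1},N_{i-1})=
\begin{cases}
(Q_i+1-b_i,\ N_i)&\text{if }h=1,\\
(Q_i-b_i,\ N_i)&\text{if }h=0,\ Q_i\ge1,\\
\big(0,\ (1-b_i)(N_i+1)\big)&\text{if }h=0,\ Q_i=0 .
\end{cases}
\]
In the first two cases, $N_{i-1}$ is geometric conditionally on $(Q_i,b_i)$, and this pair determines $Q_{i-1}$. In the third case $Q_{i-1}$ is constant, and $(1-b_i)(N_i+1)$ is geometric conditionally on $Q_i=0$. Hence $N_{i-1}$ is geometric conditionally on $Q_{i-1}$.
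\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Given $Y$, the function $A_j(i)=L(x(0,i],Y(0,j])$ is a profile. The first assertion is therefore Lemma \ref{lem:geometric}.

An alignment either leaves $Y_{j+1}$ unused or matches it with some $x_t$. Thus
\[
A_{j+1}(i)=\max\Big(A_j(i),\ \max_{t\le i:\ x_t=Y_{j+1}}\big(A_j(t-1)+1\big)\Big).
\]
Subtract $S_i$ and maximize over $i$. Since $S$ is nondecreasing, we get
\[
M_{j+1}=\max\Big(M_j,\ \max_{t:\ x_t=Y_{j+1}}\big(Z_j(t-1)+1-b_t\big)\Big).
\]
The integer $Z_j(t-1)+1-b_t$ is at most $M_j+1$, with equality exactly when $t\in U_j$. Therefore
\begin{equation}\label{eq:step}
M_{j+1}-M_j=\mathbf 1\big\{Y_{j+1}\in\{x_t:t\in U_j\}\big\}.
\end{equation}
The letter $Y_{j+1}$ is uniform and independent of $(U_j,M_j)$. So \eqref{eq:step} has mean $(\E|U_j|-\E\rep(U_j))/k$. Summing over $j$, with $M_0=0$ and $\E|U_j|=(1-\rho)/\rho$, gives \eqref{eq:identity}.
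\end{proof}

\subsection{A bound for every word: Proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Extend $w$ to an infinite word $x$ in any way, and write $\beta=\beta(\rho)$. At most $\min(|U_j|,k)$ distinct letters occur in $U_j$. By Lemma \ref{lem:identity}, this minimum is independent of $M_j$ and has mean $k\beta$. Hence \eqref{eq:step} gives, for every integer $r$,
\begin{align*}
\Prob(M_{j+1}\ge r+1)&\le\Prob(M_j\ge r+1)+\beta\,\Prob(M_j=r)\\
&=(1-\beta)\,\Prob(M_j\ge r+1)+\beta\,\Prob(M_j\ge r).
\end{align*}
By induction, $M_m$ is dominated by a $\Bin(m,\beta)$ variable. The first claim follows because $L(w,Y(0,m])-S_n=Z_m(n)\le M_m$.

Taking expectations, we obtain
\begin{equation}\label{eq:mean}
\E L(w,Y(0,m])\le\rho n+\beta m\le\rho n+\frac{1-\rho}{\rho k}\,m .
\end{equation}
For $m=n$ this gives \eqref{eq:upper}, the second inequality coming from $\rho=1/\sqrt k$.
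\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Write $L=L(w,Y(0,m])$ and $\alpha=\rho/(1-\rho)$, so that $\beta\le1/(\alpha k)$. Let $t\ge0$. Since $L$ and $S_n$ are independent, Theorem \ref{thm:upper} gives
\[
\E e^{tL}\,\big(1-\rho(1-e^{-t})\big)^n\le\big(1+\beta(e^t-1)\big)^m .
\]
We have $-\log(1-\rho u)\le\alpha u$ for $0\le u\le1$, and so
\[
\log\E e^{tL}\le n\alpha(1-e^{-t})+\frac{m(e^t-1)}{\alpha k}.
\]
The infimum of the right side over $\alpha>0$ is $4\sqrt{nm/k}\,\sinh(t/2)$. Now apply Markov's inequality with $t=2\operatorname{arccosh}(\lambda/2)$.
\end{proof}

\subsection{Geometry of the useful set}

For the rest of the paper $k$ is large, $\rho\in J_k$, and $H=k^{12}$. An event is \textbf{overwhelming} if its complement has probability at most $Ce^{-c\ell^2}$. An intersection of at most $k^C$ such events is again overwhelming.

By Lemma \ref{lem:geometric}, $\E|U|^4\le Ck^2$. The Cauchy--Schwarz inequality then gives
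\begin{equation}\label{eq:negligible}
\E\big[|U|^2;\,\mathcal E^c\big]\le C/k\qquad\text{for every overwhelming event }\mathcal E .
\end{equation}

\begin{lemma}\label{lem:geometry}
The following hold uniformly over profiles bounded by $m_0$.
\begin{enumerate}
\item[(a)] With overwhelming probability, $\cA\subseteq[0,H]$, $|U|\le\ell^2\sqrt k$, and $U$ is a union of at most $20\ell^2$ intervals.
\item[(b)] For integers $R\in[k^{2/3},k^2]$, we have $\Prob(\diam\cA>R)\le C\ell k^{1/4}R^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event $S_H>m_0$ is overwhelming. On it, $Z(i)<0=Z(0)$ for all $i\ge H$, so $\cA\subseteq[0,H]$. Lemma \ref{lem:geometric} gives $\Prob(|U|>\ell^2\sqrt k)\le e^{-\ell^2/2}$.

For a level $v\in\{0,\dots,m_0\}$, list the variables $b_t$ with $Z(t-1)=v$, in increasing order of $t$. Whether $b_t$ is listed is determined by $b_1,\dots,b_{t-1}$. So the list, continued by independent Bernoulli$(\rho)$ variables after it ends, is an i.i.d.\ sequence. Let $n_1=\lfloor\ell^2\sqrt k\rfloor+20\ell^2$. The number of ones among the first $n_1$ terms has mean at most $3\ell^2$. With overwhelming probability it is less than $20\ell^2$, simultaneously for all $v$.

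Now take $v=M$. The zeros of this list correspond exactly to the elements of $U$. If $|U|\le\ell^2\sqrt k$, the list must therefore have fewer than $n_1$ terms, and hence fewer than $20\ell^2$ ones. If $t-1$ is the right endpoint of a maximal interval of $U$, then $t-1\in\cA$ and $t\notin U$. Thus $b_t$ is one of these ones, which proves (a).

(b) Let $r=\lfloor R/2\rfloor$ and $\mu=\rho r$, so that $\mu\ge ck^{1/6}$. For integers $t,d\ge0$, consider the pairwise disjoint events
\[
E_{t,d}=\Big\{(t-1)r<\min\cA\le tr,\quad\max_{i\ge(t+1)r}Z(i)=M-d\Big\}.
\]
If $\diam\cA>R$ and $\cA\subseteq[0,H]$, then $E_{t,0}$ occurs for some $t\le H$.

Let $\nu_t=S_{(t+1)r}-S_{tr}$. Suppose we turn $d$ of the zeros among $b_{tr+1},\dots,b_{(t+1)r}$ into ones. This leaves $Z$ unchanged on $[0,tr]$, increases it nowhere, and lowers it by $d$ on $[(t+1)r,\infty)$. It therefore maps $E_{t,0}$ into $E_{t,d}$. Adding $d$ uniformly chosen new elements to a uniform set of size $v$ produces a uniform set of size $v+d$. Hence, for $v+d\le r$,
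\begin{equation}\label{eq:addones}
\Prob(E_{t,0}\mid\nu_t=v)\le\Prob(E_{t,d}\mid\nu_t=v+d).
\end{equation}

For $0\le s\le\mu+2\ell\sqrt\mu-1$, we have
\[
\frac{\Prob(\nu_t=s+1)}{\Prob(\nu_t=s)}=\frac{\mu-(s-\mu)\rho/(1-\rho)}{s+1}\ge\frac{\mu-2\ell\sqrt\mu}{\mu+2\ell\sqrt\mu}\ge1-\frac{4\ell}{\sqrt\mu}.
\]
Let $d_0=\lfloor\sqrt\mu/\ell\rfloor$. It follows that $\Prob(\nu_t=v)\le e^5\,\Prob(\nu_t=v+d)$ whenever $v\le\mu+\ell\sqrt\mu$ and $1\le d\le d_0$. Together with \eqref{eq:addones}, this yields
\[
\Prob\big(E_{t,0},\ \nu_t\le\mu+\ell\sqrt\mu\big)\le e^5\,\Prob(E_{t,d}),\qquad1\le d\le d_0 .
\]
Average over $d$ and sum over $t$. By disjointness, the total is at most $e^5/d_0\le C\ell k^{1/4}R^{-1/2}$. Finally, by Chernoff's bound, the event that $\nu_t\le\mu+\ell\sqrt\mu$ for all $t\le H$ is overwhelming.
\end{proof}

\subsection{The parabola word: Proof of Proposition \ref{prop:parabola}}

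We use three properties of $W_k^\infty$.
\begin{enumerate}
\item Equal letters are more than $p^2$ positions apart. Indeed, the $p$ consecutive arcs with a given $(a_2,a_1,\epsilon)$ form a block of length $p^2$ that lists each letter of $\{\epsilon\}\times\F_p^2$ once, and $\epsilon$ alternates from one block to the next.
\item Two arcs with different indices have at most two letters in common, since a nonzero polynomial of degree at most two has at most two roots.
\item Positions in two different copies of the same arc are more than $2p^4-p\ge p^4$ apart.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:parabola}]
Condition on $Y$, and work on the event in Lemma \ref{lem:geometry}(a). If $\diam\cA_j\le p^2$, then $\rep(U_j)=0$ by (1).

Suppose that $p^2<\diam\cA_j\le p^4$. An interval of length $n$ meets at most $n/p+2$ arcs. So $U_j$ meets at most $\ell^2\sqrt k/p+40\ell^2\le43\ell^2$ arcs, and by (3) their indices are distinct. The letters within an arc are distinct. By (2), $U_j$ contains at most $C\ell^4$ pairs of positions with equal letters, so $\rep(U_j)\le C\ell^4$.

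If $\diam\cA_j>p^4$, we simply use $\rep(U_j)\le\ell^2\sqrt k$.

Apply Lemma \ref{lem:geometry}(b) with $R=p^2$ and $R=p^4$, and use \eqref{eq:negligible} outside the event in (a). This gives
\[
\E\rep(U_j)\le C\ell^4\cdot\ell k^{-1/4}+C\ell^2\sqrt k\cdot\ell k^{-3/4}+C/k\le C\ell^5k^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Random words: Proof of Proposition \ref{prop:random}}

Now $x=X$ and $\rho=1/\sqrt k$. Fix $j\in[k,m_0]$ and write $U=U_j$. The set $U$ depends on the letters whose repetitions we want to count. We handle this by resampling one letter at a time.

Let $M^{(i)}$ and $U^{(i)}$ be the values of $M_j$ and $U$ when $X_i$ is replaced by a blank that matches nothing. Let $\cB_i$ be the set of letters which, placed at position $i$, make the maximum larger than $M^{(i)}$. Let
\[
\cD_i=\{X_t:\ t\in U^{(i)},\ t<i\}.
\]
The triple $(U^{(i)},\cB_i,\cD_i)$ is independent of $X_i$.

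The values $Z_j(0),\dots,Z_j(i-1)$ do not involve position $i$. If $X_i\in\cB_i$, none of them equals $M_j$, and so $i\notin U$. If $X_i\notin\cB_i$, then $M_j=M^{(i)}$ and $U\cap[1,i]=U^{(i)}\cap[1,i]$. Thus position $i$ lies in $U$ and repeats the letter of an earlier element of $U$ exactly when $i\in U^{(i)}$ and $X_i\in\cD_i\setminus\cB_i$. Since $i\in U$ implies $i\in U^{(i)}$, we obtain
\begin{equation}\label{eq:resample}
\E\rep(U)=\frac1k\sum_{i\ge1}\E\big[\mathbf 1\{i\in U^{(i)}\}\,|\cD_i\setminus\cB_i|\big]\ge\frac1k\,\E\sum_{i\in U}|\cD_i\setminus\cB_i| .
\end{equation}

It remains to show that $\cB_i$ removes little from $\cD_i$. Put $R=\lceil k^{5/6}\rceil$ and $T=\ell^4R$, so that $T\le k\le j$. Let $\cY$ be the set of letters that occur in $Y(j-T,j]$. Let $\good$ be the event that all of the following hold.
\begin{enumerate}
\item[(G1)] The conclusions of Lemma \ref{lem:geometry}(a) hold for rows $j$ and $j-T$.
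\item[(G2)] Let $V\subseteq[1,H]$ be any union of at most $20\ell^2$ intervals with $|V|\le\ell^2\sqrt k$. Then at most $\ell^7k^{1/3}$ positions $i\in V$ satisfy $X_i\in\cY\cup\{X_t:t\in V,\ t<i\}$.
\item[(G3)] For every integer $a\in[0,H]$,
\begin{gather*}
L\big(X(a,a+R],Y(j-T,j]\big)\le\frac{3\ell^2R}{\sqrt k},\qquad S_{a+\ell^2R}-S_a\le\frac{2\ell^2R}{\sqrt k},\\
L\big(X(a,a+\ell^2R],Y(j-T,j]\big)\ge\frac{\ell^3R}{20\sqrt k}.
\end{gather*}
\item[(G4)] $\diam\cA_j\le R$.
\end{enumerate}

Events (G1) and (G3) are overwhelming, by Lemma \ref{lem:geometry}, Lemma \ref{lem:crude} and Chernoff's bound.

For (G2), fix $V$, condition on $Y$, and reveal the letters in $V$ from left to right. Each position is counted with conditional probability at most $(T+\ell^2\sqrt k)/k\le3\ell^4k^{-1/6}$. The count is thus dominated by a binomial variable of mean at most $3\ell^6k^{1/3}$. It exceeds $\ell^7k^{1/3}$ with probability at most $\exp(-k^{1/3})$. There are at most $\exp(C\ell^3)$ sets $V$, so (G2) is overwhelming too.

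Applying Lemma \ref{lem:geometry}(b) to (G4), we conclude that
\begin{equation}\label{eq:good}
\Prob(\good^c)\le C\ell k^{-1/6}.
\end{equation}

\begin{lemma}\label{lem:recent}
On $\good$, we have $\cB_i\subseteq\cY$ for every $i\in U$.
\end{lemma}

\begin{proof}
Let $i\in U$, so that $M^{(i)}=M_j$, and let $y\in\cB_i$. When $y$ is placed at position $i$, a maximizing alignment must use that position. Hence there are $s\le j$ with $Y_s=y$ and $u\ge i$ such that
\begin{equation}\label{eq:through}
L\big(X(0,i-1],Y(0,s-1]\big)+L\big(X(i,u],Y(s,j]\big)-S_u\ge M_j .
\end{equation}
The left side is at most $Z_j(u)$, so $u\in\cA_j$. Since also $i\in\cA_j$, (G4) gives $u\le i+R$.

Suppose that $s\le j-T$. Cut an optimal alignment for the second term of \eqref{eq:through} at row $j-T$. For some $u'\in[i,u]$ this gives
\[
M_j\le Z_{j-T}(u')+L\big(X(u',u],Y(j-T,j]\big)\le M_{j-T}+\frac{3\ell^2R}{\sqrt k},
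\]
where we used $S_u\ge S_{u'}$ and (G3) with $a=i$.

On the other hand, take any $a\in\cA_{j-T}$. Then $a\le H$, and (G3) gives
\[
M_j\ge Z_j(a+\ell^2R)\ge M_{j-T}+\Big(\frac{\ell^3}{20}-2\ell^2\Big)\frac R{\sqrt k}.
\]
The two bounds contradict each other once $\ell>100$. So $s>j-T$, which means that $y\in\cY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
Work on $\good$, and let $i$ be the $r$th smallest element of $U$. Then $\cD_i$ is the set of letters at the first $r-1$ elements of $U$. Lemma \ref{lem:recent} and (G2) with $V=U$ give $|\cD_i\setminus\cB_i|\ge r-1-\ell^7k^{1/3}$. Summing over $r\le|U|\le\ell^2\sqrt k$,
\[
\sum_{i\in U}|\cD_i\setminus\cB_i|\ge\binom{|U|}2-\ell^9k^{5/6}\qquad\text{on }\good .
\]
By Lemma \ref{lem:geometric}, $\E\binom{|U|}2=(1-\rho)^2/\rho^2\ge k-2\sqrt k$. By \eqref{eq:good}, and by \eqref{eq:negligible} applied to the event $|U|\le\ell^2\sqrt k$,
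\[
\E\Big[\binom{|U|}2;\,\good^c\Big]\le\ell^4k\,\Prob(\good^c)+\frac Ck\le C\ell^5k^{5/6}.
\]
Substituting these three estimates into \eqref{eq:resample} proves the proposition.
\end{proof}

\subsection{Duality and coarse graining: Proof of Theorem \ref{thm:main}}

The upper bound in \eqref{eq:main} is contained in Theorem \ref{thm:upper}. In the two remaining arguments, $m=m_0=k^{10}$.

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $x=W_k^\infty$ and $g=g_{W_k}$, and define
\[
f(\rho)=\sup_{s\ge0}\big(g(s)-\rho s\big),\qquad\rho\ge0 .
\]
The function $g$ is bounded, concave and nondecreasing (Appendix \ref{app:standard}). So $f$ is finite and convex, and
\begin{equation}\label{eq:dual}
\gamma_{W_k}=g(1)=\min_{\rho\ge0}\big(\rho+f(\rho)\big).
\end{equation}

Fix $\rho\in J_k$. By \eqref{eq:superadd}, $\E Z_m(i)\le mf(\rho)+k^2$ for all $i$. For $i\le H$, the variable $Z_m(i)$ is a function of $Y_1,\dots,Y_m,b_1,\dots,b_H$ that changes by at most one when one of them is changed. Also,
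\[
M_m\le\max_{i\le H}Z_m(i)+m\mathbf 1\{S_H\le m\}.
\]
Thus \eqref{eq:maximal} gives $\E M_m\le mf(\rho)+Ck^6\sqrt\ell$. Combining this with \eqref{eq:identity} and Proposition \ref{prop:parabola}, we find
\begin{equation}\label{eq:flower}
\rho+f(\rho)\ge\rho+\frac1{\rho k}-\frac1k-\frac{C\ell^5}{k^{5/4}},\qquad\rho\in J_k .
\end{equation}

At both endpoints of $J_k$, the right side of \eqref{eq:flower} is $2.5/\sqrt k-O(1/k)$. At $\rho=1/\sqrt k$, \eqref{eq:mean} shows that $\rho+f(\rho)\le2/\sqrt k$. By convexity, the minimum in \eqref{eq:dual} is attained in $J_k$. The bound now follows from \eqref{eq:flower} and $\rho+1/(\rho k)\ge2/\sqrt k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gap}]
Let $x=X$ and $\rho=1/\sqrt k$. Average \eqref{eq:identity} over $X$. Use Proposition \ref{prop:random} for $j\ge k$, and $\rep\ge0$ for $j<k$. This gives
\begin{equation}\label{eq:randomdual}
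\rho+\frac{\E M_m}m\le\frac2{\sqrt k}-\frac2k+\frac{C\ell^9}{k^{7/6}} .
\end{equation}

We pass to the limit by coarse graining, in the manner of \cite{Alexander,AK}. The quantity $L(X(0,Nm],Y(0,Nm])$ is the maximum of
\begin{equation}\label{eq:skeleton}
\sum_{t=1}^NL\big(X(i_{t-1},i_t],\,Y((t-1)m,tm]\big)
\end{equation}
over all sequences $0=i_0\le i_1\le\dots\le i_N=Nm$. There are at most $\binom{Nm+N}N\le(e(m+1))^N$ such sequences.

For every $i$ we have $\E L(X(0,i],Y(0,m])\le\rho i+\E M_m$. So each sum \eqref{eq:skeleton} has mean at most $\rho Nm+N\,\E M_m$. Each sum also changes by at most one when one of the $2Nm$ letters is changed. Apply \eqref{eq:maximal}, divide by $Nm$, and let $N\to\infty$:
\[
\gamma_k\le\rho+\frac{\E M_m}m+\sqrt{\frac{\log(e(m+1))}m}.
\]
The last term is $O(k^{-4})$. Together with \eqref{eq:randomdual} and the lower bound in \eqref{eq:main}, this proves \eqref{eq:gap}.
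\end{proof}

\appendix

\section{Superadditivity and concentration}\label{app:standard}

Let $W$ have length $P$. Concatenating alignments shows that
\[
F(a,m)=\E L(W^\infty(0,aP],Y(0,m])
\]
is superadditive on $\Z_{\ge0}^2$. It is also nondecreasing and Lipschitz in each variable. By Fekete's lemma, $F(\lfloor na\rfloor,\lfloor nm\rfloor)/n$ converges for all real $a,m\ge0$. The limit is homogeneous and superadditive, hence concave, and it dominates $F$ at lattice points. Therefore $g_W$ exists, is concave and nondecreasing, and takes values in $[0,1]$. Rounding $i$ down to a multiple of $P$ gives
\begin{equation}\label{eq:superadd}
\E L(W^\infty(0,i],Y(0,m])\le m\,g_W(i/m)+P .
\end{equation}

Next, let $G$ be a function of $n$ independent variables that changes by at most one when one variable is changed. The bounded differences inequality \cite{McD} states that $\E e^{t(G-\E G)}\le e^{nt^2/8}$ for all real $t$. For $K$ such functions $G_1,\dots,G_K$, Jensen's inequality and optimization over $t$ give
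\begin{equation}\label{eq:maximal}
\E\max_{r\le K}G_r\le\max_{r\le K}\E G_r+\sqrt{\tfrac12\,n\log K}.
\end{equation}

\section{Crude bounds in short windows}

\begin{lemma}\label{lem:crude}
Let $R=\lceil k^{5/6}\rceil$ and $T=\ell^4R$. With overwhelming probability,
\[
L(X(0,R],Y(0,T])\le\frac{3\ell^2R}{\sqrt k}
\qquad\text{and}\qquad
L(X(0,\ell^2R],Y(0,T])\ge\frac{\ell^3R}{20\sqrt k}.
\]
\end{lemma}

\begin{proof}
Let $r=\lceil3\ell^2R/\sqrt k\rceil$, so that $r\ge k^{1/3}$. The expected number of alignments of length $r$ between $X(0,R]$ and $Y(0,T]$ is
\[
\binom Rr\binom Trk^{-r}\le\Big(\frac{e^2RT}{kr^2}\Big)^r\le\Big(\frac{e^2}9\Big)^r .
\]
This proves the first bound.

For the second, let $N=\lfloor\ell^3R/(4\sqrt k)\rfloor$. The word $X(0,\ell^2R]$ contains $N$ consecutive blocks of length $\lceil\sqrt k/\ell\rceil$, and $Y(0,T]$ contains $N$ consecutive blocks of length $\lceil\ell\sqrt k\rceil$. Pair these blocks in order.

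The number of matches within one pair has mean $\mu\ge1$. It is a sum of pairwise independent indicators, so its second moment is at most $\mu+\mu^2$. Each pair therefore contains a match with probability at least $1/2$, independently of the other pairs. By Hoeffding's inequality, at least $N/4$ pairs contain a match, except with probability $e^{-N/8}$. One match from each such pair forms an alignment, and $N/4\ge\ell^3R/(20\sqrt k)$.
\end{proof}

\end{document}
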